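\documentclass[a4paper,10pt]{amsart}
\usepackage[top=0.8in,bottom=0.8in,left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\oO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\NE}{\overline{\mathrm{NE}}}

\title[Non-vanishing of GV type invariants for CY 4-folds]
{Extremal rays and non-vanishing of Gopakumar-Vafa type invariants for Calabi-Yau 4-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

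\begin{document}
\maketitle

\begin{abstract}
The Gopakumar-Vafa type invariants of a CY 4-fold are now known to be integers and to determine its primary stable pair invariants. We ask when they are non-zero. For an extremal ray which is negative on a smooth divisor we give a complete answer: the genus $0$ invariants of the ray all vanish if and only if the ray contracts the divisor as a $\PP^1$-fibration over a surface with numerically trivial canonical class. It follows that every CY 4-fold with holonomy $SU(4)$ and an elliptic fibration with a section has non-zero GV type and stable pair invariants.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}
Klemm and Pandharipande \cite{KP} extracted Gopakumar-Vafa type invariants from the Gromov-Witten theory of a Calabi-Yau 4-fold and predicted that they are integers. Cao, Maulik and Toda \cite{CMT} conjectured a formula for stable pair invariants in terms of them. Both conjectures have recently been proved by Karpov and Thimm \cite{KT}, with a correction in the case of divisor insertions.

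These theorems compare two curve counting theories, but they leave open whether either theory is non-trivial on a given 4-fold. The known non-zero values come from computations on particular families \cite{KP,CMT,Cao}. In this paper we prove a general non-vanishing theorem.

\subsection{GV type invariants on CY 4-folds}
Let $X$ be a smooth projective CY 4-fold. For $\beta\in H_2(X,\ZZ)$ and $\gamma\in H^4(X,\ZZ)$ put
\[
\GW_{0,\beta}(\gamma)=\int_{[\overline{M}_{0,1}(X,\beta)]^{\vir}}\ev^*\gamma .
\]
The genus $0$ GV type invariants $n_{0,\beta}(\gamma)$ are determined by
\begin{equation}\label{GV}
\GW_{0,\beta}(\gamma)=\sum_{k\beta'=\beta}\frac{1}{k^2}\,n_{0,\beta'}(\gamma).
\end{equation}
Let $P_{0,\beta}$ and $P_{1,\beta}(\gamma)$ be the stable pair invariants of \cite{CMT}, with $P_{0,0}=1$. For the orientations used in \cite{KT}, the main theorem of that paper gives
\begin{equation}\label{PT}
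P_{1,\beta}(\gamma)=\sum_{\beta_1+\beta_2=\beta}n_{0,\beta_1}(\gamma)\,P_{0,\beta_2},
\end{equation}
where $\beta_1$ is a non-zero effective class and $\beta_2$ is effective or zero.

\subsection{The non-vanishing problem}
All $n_{0,\beta}$ vanish if $X$ carries a holomorphic symplectic form. They also vanish on the quotient of a product of two K3 surfaces by a pair of Enriques involutions, since maps of genus $0$ lift to the product. This quotient has $h^{i,0}=0$ for $0<i<4$, so a condition on Hodge numbers does not suffice. The natural expectation is the following.

\begin{conj}\label{conj}
If $X$ has holonomy $SU(4)$, then $n_{0,\beta}(\gamma)\neq0$ for some $\beta$ and $\gamma$.
\end{conj}

This is stronger than the well-known conjecture that $X$ contains a rational curve. It asks for rational curves which survive every deformation of the almost complex structure.

\subsection{Main result: smooth divisors}
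Let $Y\subset X$ be a smooth connected divisor which is not nef. By the cone theorem for the pair $(X,\epsilon Y)$, there is an extremal ray $R\subset\NE(X)$ with $Y\cdot R<0$, and every such ray has a contraction $f\colon X\to Z$. Let
\[
g\colon Y\to W
\]
be the Stein factorization of $f|_Y$.

\begin{thm}\label{main}
The following are equivalent.
\begin{enumerate}
\item $n_{0,\beta}(\gamma)=0$ for all $\beta\in R$ and all $\gamma\in H^4(X,\ZZ)$.
\item $g$ is a smooth $\PP^1$-fibration over a surface with numerically trivial canonical class.
\end{enumerate}
If they fail, then $n_{0,\beta}(\gamma)\neq0$ for some $\gamma$ and some $\beta\in R$ with $1\leqslant -Y\cdot\beta\leqslant4$.
\end{thm}

Case (2) does occur. For instance, take $C\times S_2\subset S_1\times S_2$, where $S_1,S_2$ are K3 surfaces and $C\subset S_1$ is a $(-2)$-curve.

The analogous question for CY 3-folds was studied by Wilson \cite{W1,W2}, and there the exceptional case is an elliptic ruled surface. Ruan \cite{Ruan} used Mori's classification to detect the $K$-negative extremal rays of 3-folds by Gromov-Witten invariants. We also use that classification, but three new difficulties arise.

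First, the invariants of $X$ are those of $Y$ twisted by an obstruction bundle. They cannot be localized at a general point of $Y$, and different families of curves contribute with different signs. Second, $g$ need not be extremal on $Y$, so many families can lie in the same class of $X$. Third, only insertions coming from $X$ are allowed.

We deal with these by regarding the invariants as a divisor class on $Y$. When this class is supported in fibers of $g$, the Hodge index theorem rules out cancellation. When $Y$ is Fano and its minimal rational curves move in covering families, the identity $K_Y^4=0$ forces the Euler class of the obstruction bundle to have a definite sign (Proposition \ref{fano2}).

\subsection{Applications}
Smooth divisors with $\chi(\oO_Y)=1$ are the ones which appear in Witten's analysis of superpotentials \cite{Wit}. With one exception, they force quantum corrections.

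\begin{cor}\label{witten}
Suppose that $X$ contains a smooth connected divisor $Y$ with $\chi(\oO_Y)>0$ which is not a $\PP^1$-fibration over a K3 or an Enriques surface. Then $n_{0,\beta}(\gamma)\neq0$ for some $\beta$ and $\gamma$.
\end{cor}

For elliptic fibrations with a section there is no exception.

\begin{thm}\label{elliptic}
Suppose that $X$ has holonomy $SU(4)$ and an elliptic fibration $p\colon X\to B$ with a section $\sigma\colon B\to X$. Then Conjecture \ref{conj} holds for $X$. More precisely, $B$ is smooth and $K_B$ is not nef. For every $K_B$-negative extremal ray $R_B$ there are $\beta\in\sigma_*R_B$ and $\gamma\in H^4(X,\ZZ)$ such that
\[
P_{1,\beta}(\gamma)=n_{0,\beta}(\gamma)\neq0 .
\]
\end{thm}

We assume nothing about the singular fibers, and $p$ need not be flat. Rational curves on elliptic CY manifolds were constructed by Diverio, Fontanari and Martinelli \cite{DFM}. The new point here is that a virtual count is non-zero. In particular $X$ contains a $J$-holomorphic sphere for every almost complex structure $J$ tamed by a K\"ahler form.

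\subsection{What is not proved}
Our results fall short of Conjecture \ref{conj}. They say nothing when $X$ has Picard number one, and they do not cover extremal rays which are negative only on singular divisors. In case (2) of Theorem \ref{main}, they do not decide whether classes outside $R$ have non-zero invariants.

\subsection{Notation and convention}
We work over $\mathbb{C}$. A CY 4-fold is a smooth connected projective 4-fold with trivial canonical bundle. We write $\beta\in R$ if the numerical class of $\beta$ is a non-zero element of $R$. On a smooth 3-fold $Y$ we identify $H_4(Y,\QQ)$ with $H^2(Y,\QQ)$.

\section{Definitions and reduction to 3-folds}

\subsection{Local GW classes}
In Sections 2--4, $Y$ is a smooth connected projective 3-fold and $A=-K_Y$. We fix a surjective morphism
\[
g\colon Y\to W
\]
with connected fibers onto a normal projective variety. We assume that $g$ is not an isomorphism and that $A$ is $g$-ample. The relative Picard number is arbitrary. The \emph{degree} of a curve contracted by $g$ is its intersection number with $A$. We fix a very ample divisor $L$ on $W$ when $\dim W>0$.

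Let $M_d$ be the moduli stack of unpointed genus $0$ stable maps of degree $d\geqslant1$ into fibers of $g$. It is a finite union of stacks $\overline{M}_{0,0}(Y,\beta)$, so it is proper of virtual dimension $d$. Let
\[
\pi\colon U_d\to M_d,\qquad \ev\colon U_d\to Y,\qquad \Lambda_d=\ev(U_d)
\]
be the universal curve, the universal map and the locus swept out. We have $H^0(C,u^*K_Y)=0$ for every $u\colon C\to Y$ in $M_d$. Hence
\[
\Ob_d=R^1\pi_*\ev^*K_Y
\]
is a vector bundle of rank $d-1$. Define
\[
N_d=\ev_*\pi^*\big(e(\Ob_d)\cap[M_d]^{\vir}\big).
\]
This is an algebraic $2$-cycle class on $\Lambda_d$ with rational coefficients, and it gives a class in $H^2(Y,\QQ)$. The main step of the paper is the following.

\begin{thm}\label{local}
Suppose that $g$ is not a smooth $\PP^1$-fibration over a surface with numerically trivial canonical class. Then $K_Y\cdot N_d\neq0$ in $H^4(Y,\QQ)$ for some $d\leqslant4$.
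\end{thm}

\subsection{Comparison with the CY 4-fold}
Suppose that $g$ comes from $(X,Y,R)$ as in Theorem \ref{main}. Then $A=-Y|_Y$ is $g$-ample by adjunction. The ray $R$ is spanned by a curve, which lies in $Y$, so $g$ is not an isomorphism.

\begin{lem}\label{compare}
For $\gamma\in H^4(X,\ZZ)$ and $d\geqslant1$ we have
\[
\sum_{\beta\in R,\ -Y\cdot\beta=d}\GW_{0,\beta}(\gamma)=N_d\cdot\gamma|_Y .
\]
\end{lem}

\begin{proof}
Let $u\colon C\to X$ be a genus $0$ stable map with class in $R$. Since $R$ is extremal, every non-constant component has class in $R$, and so has negative degree on $\oO_X(Y)$. Hence $H^0(C,u^*\oO_X(Y))=0$. In any family of such maps the equation of $Y$ therefore pulls back to zero. So the union of the stacks $\overline{M}_{0,0}(X,\beta)$ in question is $M_d$.

The sequence $0\to T_Y\to T_X|_Y\to K_Y\to0$ shows that the obstruction theories for $X$ and for $Y$ differ by $\Ob_d$. By the excess intersection formula, the virtual class for $X$ is
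\begin{equation}\label{excess}
e(\Ob_d)\cap[M_d]^{\vir}.
\end{equation}
The lemma follows by pulling back to the universal curve.
\end{proof}

\subsection{Review of Mori theory}
We use the following results.

\medskip\noindent\textbf{(M1) Extremal rays} \cite{Mori}. The cone of curves contracted by $g$ is generated by finitely many $K_Y$-negative extremal rays of $\NE(Y)$, and $g$ factors through the contraction of each of them. If such a contraction is birational, its exceptional locus is a prime divisor $F$ of one of the following types.
\begin{itemize}
\item[(E1)] $F$ is a $\PP^1$-bundle, contracted onto a curve, and its fibers have degree $1$.
\item[(E2)] $F\cong\PP^2$, with $N_{F/Y}=\oO(-1)$ and $A|_F=\oO(2)$.
\item[(E3,4)] $F$ is an irreducible quadric surface and $A|_F=\oO(1)$.
\item[(E5)] $F\cong\PP^2$, with $N_{F/Y}=\oO(-2)$ and $A|_F=\oO(1)$.
\end{itemize}
In types (E2)--(E5), $F$ is contracted to a point. If the contraction maps onto a surface, that surface is smooth and $Y$ is a flat conic bundle over it. Its singular fibers lie over a divisor, which may be empty.

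\medskip\noindent\textbf{(M2) Families of rational curves} \cite[II.1, II.3, IV.2]{Kol}. Every irreducible component of $M_d$ has dimension at least $d$. Let $M$ be a component all of whose members have irreducible domain and are birational onto their images. If these curves cover $Y$, then a general one is free, so $d\geqslant2$ and $\dim M=d$. If they do not cover $Y$, then $\dim M\leqslant2$ by bend-and-break. A Fano 3-fold contains a rational curve of anticanonical degree at most $4$.

\medskip\noindent\textbf{(M3) Anticanonical systems} \cite[Theorem 2.4.5]{IP}. If $Y$ is Fano and $|A|$ has a base point, then $Y$ has a fibration over $\PP^1$ whose general fiber is a del Pezzo surface of degree $1$.

\medskip
Every member of $M_1$ has domain $\PP^1$ and is birational onto its image. So (M2) gives $\dim\Lambda_1\leqslant2$.

\subsection{Coefficients of the local classes}
Suppose that $\dim\Lambda_d\leqslant2$. As a cycle on $\Lambda_d$ we can then write uniquely
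\[
N_d=\sum_F a_F\,F,\qquad a_F\in\QQ,
\]
where $F$ runs over the two-dimensional components of $\Lambda_d$. The coefficient $a_F$ can be computed over any neighbourhood of the generic point of $F$. A general point of $F$ lies on no other component of $\Lambda_d$. So every irreducible curve in $\Lambda_d$ through such a point is contained in $F$.

\begin{lem}\label{coeff}
Let $F$ be a two-dimensional component of $\Lambda_d$, where $\dim\Lambda_d\leqslant2$.
\begin{enumerate}
\item If $d=1$ and only finitely many members of $M_1$ pass through a general point of $F$, then $a_F>0$.
\item If $F\cong\PP^2$ and $A|_F=\oO(d)$ with $d\in\{1,2\}$, then $a_F=-1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Over a neighbourhood of the generic point of $F$, the map $\ev$ is quasi-finite. There $U_1$ has dimension $2$, which is its virtual dimension. Its virtual class is therefore its fundamental cycle, which has positive coefficients. Since $\Ob_1=0$, we get $a_F>0$.

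(2) By adjunction $N_{F/Y}=\oO(d-3)$. A member of $M_d$ through a general point of $F$ has a component in $F$. For degree reasons it is then an isomorphism onto a line of $F$. The bundle $N_{F/Y}$ has no sections on a line, so these lines form an open and closed subscheme of $M_d$ isomorphic to the dual plane $\check\PP^2$.

On this subscheme the class (\ref{excess}) is the Euler class of
\[
R^1\pi_*\big(\oO(d-3)\oplus\oO(-d)\big)=R^1\pi_*\oO(-2)\cong\oO_{\check\PP^2}(-1).
\]
It is minus the class of a pencil of lines. A pencil sweeps out $F$ once, so $a_F=-1$.
\end{proof}

The next lemma describes the surfaces to which Lemma \ref{coeff} (1) does not apply.

\begin{lem}\label{many}
Let $F$ be a two-dimensional component of $\Lambda_1$. Suppose that infinitely many members of $M_1$ pass through a general point $x\in F$. Then all curves in $F$ are numerically proportional in $Y$, and $A^2\cdot F=1$.
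\end{lem}

\begin{proof}
Choose a complete curve in $\ev^{-1}(x)$ and pull back the universal curve to its normalization. This gives a ruled surface $U$ with a surjection $U\to F$ which contracts a section to $x$. The space $N_1(U)$ is spanned by this section and a fiber. This proves the first claim. In particular $g(F)$ is a point and $A|_F$ is ample.

Suppose that a section of $kA|_F$ vanishes to order greater than $k$ at the smooth point $x$. Then it vanishes on every fiber of $U$, because $kA$ has degree $k$ there. So the section is zero. Thus $h^0(F,kA)\leqslant\binom{k+2}{2}$ for all $k$, which gives $A^2\cdot F\leqslant1$.
\end{proof}

\section{Contractions with positive dimensional image}

In this section we prove Theorem \ref{local} when $\dim W>0$.

\subsection{Curves of degree one moving over a curve}

\begin{prop}\label{overcurve}
Suppose that $\Lambda_1$ contains a surface whose image in $W$ is a curve. Then $A\cdot g^*L\cdot N_1>0$.
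\end{prop}

\begin{proof}
Let $F$ be a two-dimensional component of $\Lambda_1$. It is covered by contracted curves, so $g(F)$ is a point or a curve. In the first case $A\cdot g^*L\cdot F=0$.

In the second case $A\cdot g^*L\cdot F>0$, because $A$ is $g$-ample. The members of $M_1$ through a general point of $F$ lie in a one-dimensional fiber of $g|_F$, so they are finite in number. Hence $a_F>0$ by Lemma \ref{coeff} (1). By assumption the second case occurs.
\end{proof}

\subsection{Del Pezzo fibrations}

\begin{prop}\label{dp}
If $\dim W=1$, then $K_Y\cdot N_d\neq0$ for some $d\leqslant3$.
\end{prop}

\begin{proof}
A general fiber $T$ of $g$ is a smooth del Pezzo surface. If it contains a $(-1)$-curve, that curve deforms to the nearby fibers, and Proposition \ref{overcurve} applies.

Otherwise $T$ is $\PP^1\times\PP^1$ or $\PP^2$, and we take $d=2$ or $d=3$ respectively. The members of $M_d$ in $T$ are the rulings or the lines. They are free in $Y$, and $M_d$ is smooth over $W$ near $g(T)$. So $N_d\cdot T$ is computed by the Euler class of $\Ob_d$ on the space of such curves in $T$.

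For $T=\PP^1\times\PP^1$ this space consists of two copies of $\PP^1$. On each of them $\Ob_2$ is the canonical bundle. Hence $A\cdot T\cdot N_2=2\cdot(-2)\cdot2=-8$.

For $T=\PP^2$ the space is $\check\PP^2$. Let $\mathcal S$ be its tautological subbundle of rank two. Relative duality gives $\Ob_3\cong\mathcal S\otimes\det\mathcal S$, which has $c_2=3$. Hence $A\cdot T\cdot N_3=9$.
\end{proof}

\subsection{$\PP^1$-fibrations}

\begin{prop}\label{bundle}
Suppose that $g$ is a smooth $\PP^1$-fibration over a smooth surface $W$.
\begin{enumerate}
\item If $K_W$ is not numerically trivial, then $K_Y\cdot N_2\neq0$.
\item If $K_W$ is numerically trivial, then $e(\Ob_d)=0$ in $H^*(M_d,\QQ)$ for all $d$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We have $M_2=W$, $U_2=Y$ and $\Ob_2=R^1g_*K_Y=K_W$. Thus $N_2=g^*K_W$. Since $g_*K_Y=-2$ and $g_*(K_Y^2)=-4K_W$, we get
\[
K_Y\cdot N_2\cdot g^*L=-2\,K_W\cdot L,\qquad K_Y^2\cdot N_2=-4\,K_W^2 .
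\]
If both numbers vanish, then $K_W$ is numerically trivial by the Hodge index theorem.

(2) Let $b\colon M_d\to W$ be the natural map. The differential of the universal map is a homomorphism $\ev^*\omega_{Y/W}\to\omega_\pi$ which is non-zero on each fiber of $\pi$. By Serre duality it induces a surjection
\[
R^1\pi_*\ev^*\omega_{Y/W}\to R^1\pi_*\omega_\pi=\oO_{M_d}.
\]
Tensoring with $b^*K_W$ gives a surjection $\Ob_d\to b^*K_W$. So $e(\Ob_d)$ is a multiple of $b^*c_1(K_W)$, which is zero in rational cohomology.
\end{proof}

\subsection{Divisors contained in fibers}
The following standard consequence of the Hodge index theorem is what prevents cancellation.

\begin{lem}\label{index}
Suppose that $\dim W\geqslant2$. Let $D\neq0$ be a rational combination of prime divisors which $g$ maps to points. Then $A\cdot D^2<0$. Moreover, each such prime divisor is negative on some curve contracted by $g$.
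\end{lem}

\begin{proof}
Choose $k$ so that $H=A+k\,g^*L$ is ample, and let $T$ be a general member of a very ample multiple of $H$. Since $T\cdot(g^*L)^2>0$, the map $g|_T$ is generically finite. The divisor $D|_T$ is non-zero and is supported on curves contracted by $g|_T$. The intersection form on such curves is negative definite, so $H\cdot D^2<0$. As $g^*L\cdot D=0$, we have $H\cdot D^2=A\cdot D^2$. If $D$ is prime, this shows that $D$ is negative on a component of $D\cap T$.
\end{proof}

\begin{prop}\label{large}
Suppose that $\dim W\geqslant2$ and that $g$ is not a smooth $\PP^1$-fibration. Then $K_Y\cdot N_d\neq0$ for $d=1$ or $d=2$.
\end{prop}

\begin{proof}
By Proposition \ref{overcurve} we may assume:
\begin{equation}\label{star}
\text{every surface contained in $\Lambda_1$ is mapped to a point by $g$.}
\end{equation}

\noindent\textbf{Step 1.} \emph{Some extremal ray contracted by $g$ is birational.}

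Suppose not. Then no divisor is mapped to a point. Indeed, by Lemma \ref{index} and (M1) such a divisor would be negative on one of the rays, and that ray would be birational.

Let $Y\to S$ be the contraction of one of the rays. It is of fiber type and $g$ factors through it, so $\dim S=\dim W=2$. The map $S\to W$ has connected fibers. It contracts no curve, since no divisor of $Y$ is mapped to a point. So it is an isomorphism, and $g$ is a conic bundle over a smooth surface.

The components of singular conics have degree $1$. If there were any, they would sweep out a surface over the discriminant curve, contrary to (\ref{star}). So $g$ is a smooth $\PP^1$-fibration, which we have excluded.

\medskip
Fix a birational ray $R'$ contracted by $g$, with exceptional divisor $F$.

\medskip\noindent\textbf{Step 2.} \emph{The case where $F$ is not of type} (E2).

Here $F$ is covered by curves of degree $1$, so it is a component of $\Lambda_1$. We claim that $a_F\neq0$. In type (E5) this is Lemma \ref{coeff} (2). In types (E3,4) we have $A^2\cdot F=2$. In type (E1) the divisor $F$ is not contracted to a point by $R'$, so it contains a curve whose class is not in $R'$. In these types, Lemmas \ref{many} and \ref{coeff} (1) give $a_F>0$.

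By (\ref{star}), $N_1$ is therefore a non-zero combination of divisors mapped to points. Lemma \ref{index} gives $K_Y\cdot N_1^2>0$.

\medskip\noindent\textbf{Step 3.} \emph{The case where $F$ is of type} (E2).

We first show that $g$ is birational. If $\dim W=2$, the general fibers are rational curves of degree $2$ which miss $F$. Since $M_2$ is proper, they specialize to a stable map of some class $\beta$ whose image meets $F$, and $F\cdot\beta=0$. If this map has a non-constant component in $F$, that component uses up the whole degree and is a line, so $F\cdot\beta=-1$. If it has none, then $F\cdot\beta>0$. Both are impossible.

Next we show that every $g$-exceptional divisor $F'$ is mapped to a point. Suppose that $g(F')$ is a curve, and let $T$ be the preimage of a general member of $|L|$. This is a smooth surface. Each component $C$ of $F'\cap T$ is contracted by $g$, so on $T$ it satisfies
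\[
C^2<0,\qquad K_T\cdot C=K_Y\cdot C<0 .
\]
Thus $C$ is a $(-1)$-curve and has degree $1$. As $T$ varies these curves cover a dense subset of $F'$, contrary to (\ref{star}).

The locus $\Lambda_2$ lies in the exceptional locus of $g$ and contains $F$. So $N_2$ is a combination of divisors mapped to points, and $a_F=-1$ by Lemma \ref{coeff} (2). Lemma \ref{index} gives $K_Y\cdot N_2^2>0$.
\end{proof}

Propositions \ref{dp}, \ref{bundle} and \ref{large} prove Theorem \ref{local} for $\dim W>0$.

\section{Fano 3-folds}

In this section $W$ is a point, so $Y$ is a Fano 3-fold of any Picard number. By the hard Lefschetz theorem, multiplication by $K_Y$ is an isomorphism $H^2(Y,\QQ)\to H^4(Y,\QQ)$. It is therefore enough to show that some $N_d$ is non-zero in $H^2(Y,\QQ)$.

Let $d$ be the least degree of a rational curve on $Y$. By (M2), $d\leqslant4$.

\subsection{Minimal degree at least two}

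\begin{prop}\label{fano2}
If $d\geqslant2$, then $(-1)^{d-1}A^2\cdot N_d>0$.
\end{prop}

\begin{proof}
Since $d$ is minimal, every member of $M_d$ has domain $\PP^1$ and is birational onto its image. So $M_d$ is a projective scheme and $\pi$ is a smooth $\PP^1$-fibration.

By (M2), a component of $M_d$ whose curves cover $Y$ has dimension $d$. Any other component has dimension at least $d$ and at most $2$, which is again $d$. So $M_d$ has pure expected dimension, and $[M_d]^{\vir}$ is a combination of its components with positive coefficients. It suffices to determine the sign of the contribution of each component.

Let $M$ be a resolution of one component and let $\pi\colon U\to M$ be the pulled back family. Put $h=-\frac12c_1(\omega_\pi)$. Then $\pi_*h=1$. Grothendieck-Riemann-Roch for $\oO_U$ gives $\pi_*(h^2)=0$. By the Leray-Hirsch theorem there are classes $c\in H^2(M,\QQ)$ and $\delta\in H^4(M,\QQ)$ with
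\[
\ev^*A=d\,h+\pi^*c,\qquad h^2=\pi^*\delta .
\]
Expanding, we find
\begin{equation}\label{push}
\pi_*\ev^*(A^2)=2d\,c,\qquad \pi_*\ev^*(A^4)=4d\,c^3+4d^3\,c\,\delta .
\end{equation}
Since $Y$ has dimension three, $A^4=0$. Therefore
\begin{equation}\label{key}
c\,\delta=-c^3/d^2 .
\end{equation}

By relative duality, $\Ob_d^\vee=\pi_*(\omega_\pi\otimes\ev^*A)$. Let $x$ be a formal square root of $\delta$. For a power series $\varphi$ we have $\pi_*\varphi(h)=(\varphi(x)-\varphi(-x))/2x$. Grothendieck-Riemann-Roch then gives
\[
\mathrm{ch}(\Ob_d^\vee)=\pi_*\Big(e^{\,c+(d-2)h}\,\frac{2h}{1-e^{-2h}}\Big)=e^c\,\frac{\sinh\big((d-1)x\big)}{\sinh x}.
\]
So the Chern roots of $\Ob_d^\vee$ are $c+kx$ for $k=d-2,d-4,\ldots,2-d$. That is,
\[
e(\Ob_2)=-c,\qquad e(\Ob_3)=c^2-\delta,\qquad e(\Ob_4)=-c\,(c^2-4\delta).
\]
By (\ref{push}), the contribution of $M$ to $A^2\cdot N_d$ is $2d\int_M c\cdot e(\Ob_d)$. Using (\ref{key}), it equals
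\begin{equation}\label{values}
-4\int_Mc^2,\qquad \frac{20}{3}\int_Mc^3,\qquad -10\int_Mc^4
\end{equation}
for $d=2,3,4$ respectively.

It remains to show that $\int_Mc^d>0$. Embed $Y$ in a projective space by a multiple of $A$. By (\ref{push}), a positive multiple of $c$ is the class of the divisor of curves meeting a linear space of codimension two. This is the pull-back of the hyperplane class of the Chow variety. Distinct members of $M_d$ have distinct images, so $M$ maps generically finitely to the Chow variety. Hence $c$ is nef and big.
\end{proof}

\begin{rmk}
For $Y=\PP^3$ the space $M_4$ is the Grassmannian of lines, and $c$ is twice the Pl\"ucker class. So (\ref{values}) gives $A^2\cdot N_4=-320=16\cdot(-20)$. This agrees with the degree one invariant $-20$ of local $\PP^3$ in \cite{KP}. Similarly, Lemma \ref{coeff} (2) recovers the degree one invariant $-1$ of $\oO_{\PP^2}(-1)\oplus\oO_{\PP^2}(-2)$ computed in \cite{KP,CMT}.
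\end{rmk}

\subsection{Minimal degree one}
Now contributions of both signs can occur in the same degree.

\begin{prop}\label{fano1}
If $d=1$, then $N_1\neq0$ in $H^2(Y,\QQ)$.
\end{prop}

\begin{proof}
The space $M_1$ is non-empty and its components have dimension at least one. So $\Lambda_1$ contains a surface. Let $\mathcal P$ be the set of two-dimensional components $F$ of $\Lambda_1$ such that infinitely many members of $M_1$ pass through a general point of $F$. By Lemma \ref{coeff} (1), $a_F>0$ for $F\notin\mathcal P$. If $\mathcal P$ is empty, then $N_1$ is a non-zero effective divisor and we are done. So assume that $\mathcal P\neq\emptyset$.

\medskip\noindent\textbf{The system $|A|$ is base point free.}
It then defines a finite morphism. Let $F\in\mathcal P$. By Lemma \ref{many} we have $A^2\cdot F=1$, so this morphism maps $F$ finitely and birationally onto a plane. Hence $F\cong\PP^2$, with $A|_F=\oO(1)$ and $N_{F/Y}=\oO(-2)$. By Lemma \ref{coeff} (2), $a_F=-1$.

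Two different members $F,F'$ of $\mathcal P$ are disjoint. Otherwise they share a curve $C$. We have $F'\cdot C<0$, and $C$ is numerically a positive multiple of a line of $F$. So every line of $F$ is negative on $F'$ and lies in $F'$, which is absurd.

Fix $F\in\mathcal P$ and a general line $\ell\subset F$. It lies in no other component of $\Lambda_1$, and it misses the other members of $\mathcal P$. Therefore
\[
N_1\cdot\ell=(-1)(-2)+\sum_{F'\notin\mathcal P}a_{F'}\,(F'\cdot\ell)\geqslant2 .
\]

\medskip\noindent\textbf{The system $|A|$ has a base point.}
Let $q\colon Y\to\PP^1$ be the del Pezzo fibration of (M3), with general fiber $T$. A surface dominating $\PP^1$ contains both curves contracted by $q$ and curves not contracted by $q$. So by Lemma \ref{many} every member of $\mathcal P$ lies in a fiber of $q$, and it contributes zero to $A\cdot T\cdot N_1$.

The other components of $\Lambda_1$ contribute non-negatively. The $(-1)$-curves in the fibers sweep out a component which dominates $\PP^1$, and its contribution is positive. Hence $A\cdot T\cdot N_1>0$.
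\end{proof}

This completes the proof of Theorem \ref{local}.

\section{Compact CY 4-folds}

\subsection{Smooth divisors}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that (2) holds. By Proposition \ref{bundle} (2), the class (\ref{excess}) is zero in rational homology on every connected component of every $M_d$. So $\GW_{0,\beta}(\gamma)=0$ for all $\beta\in R$. Solving (\ref{GV}) by induction on $-Y\cdot\beta$ gives (1).

Suppose that (2) fails. By Theorem \ref{local} and Poincar\'e duality, there are $d\leqslant4$ and $D\in H^2(Y,\ZZ)$ with $K_Y\cdot N_d\cdot D\neq0$. Let $i\colon Y\to X$ be the inclusion and put
\[
\gamma=i_*D\in H^4(X,\ZZ).
\]
The normal bundle of $Y$ is $K_Y$, so $\gamma|_Y=K_Y\cdot D$. By Lemma \ref{compare}, $\GW_{0,\beta}(\gamma)\neq0$ for some $\beta\in R$ with $-Y\cdot\beta=d$. By (\ref{GV}), $n_{0,\beta'}(\gamma)\neq0$ for some $\beta'$ dividing $\beta$.
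\end{proof}

\begin{proof}[Proof of Corollary \ref{witten}]
If $K_Y$ were nef, Miyaoka's theorem \cite{Miy} would give $K_Y\cdot c_2(Y)\geqslant0$. Then $\chi(\oO_Y)=-\frac1{24}K_Y\cdot c_2(Y)\leqslant0$, contrary to the assumption. So $K_Y=Y|_Y$ is not nef, and there is an extremal ray $R\subset\NE(X)$ with $Y\cdot R<0$.

In case (2) of Theorem \ref{main}, the surface $W$ has numerically trivial canonical class and $\chi(\oO_W)=\chi(\oO_Y)>0$. It is then a K3 or an Enriques surface, which we have excluded.
\end{proof}

\subsection{Elliptic fibrations}

\begin{proof}[Proof of Theorem \ref{elliptic}]
Since the holonomy is $SU(4)$, $X$ is simply connected and $H^i(X,\oO_X)=0$ for $0<i<4$ \cite{Bea}. The divisor $Y=\sigma(B)\cong B$ is the image of the holomorphic retraction $\sigma\circ p$ of a manifold, so it is smooth \cite{Car}. As a retract of $X$, it is simply connected and has $H^i(Y,\oO_Y)=0$ for $i>0$. Thus $\chi(\oO_Y)=1$, and $K_B$ is not nef by the proof of Corollary \ref{witten}.

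Let $R_B$ be a $K_B$-negative extremal ray, and let $H$ be a nef divisor on $B$ which vanishes on $\NE(B)$ exactly along $R_B$. The face
\[
\{z\in\NE(X)\ :\ p^*H\cdot z=0\}
\]
contains $\sigma_*R_B$, on which $Y$ is negative. So this face has an extremal ray $R$ with $Y\cdot R<0$, and $R$ is also an extremal ray of $\NE(X)$. By the cone theorem $R$ is spanned by a curve. That curve lies in $Y$ and has degree zero on $p^*H$. Hence $R=\sigma_*R_B$.

Case (2) of Theorem \ref{main} cannot occur. Indeed, $W$ would be simply connected with numerically trivial canonical class, so it would be a K3 surface. This would give $\chi(\oO_Y)=2$. Hence $n_{0,\beta}(\gamma)\neq0$ for some $\gamma$ and some $\beta\in R$.

For this $\gamma$, choose such a $\beta$ with $-Y\cdot\beta$ minimal. Since $R$ is extremal, the non-zero classes $\beta_1,\beta_2$ in (\ref{PT}) lie in $R$. By minimality, only the term $(\beta_1,\beta_2)=(\beta,0)$ survives. So $P_{1,\beta}(\gamma)=n_{0,\beta}(\gamma)\neq0$.
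\end{proof}

\begin{rmk}
The last paragraph applies to any ray $R$ for which (2) fails in Theorem \ref{main}. So that theorem also characterizes the vanishing of the stable pair invariants $P_{1,\beta}(\gamma)$ for $\beta\in R$. This is the only use of \cite{KT} in our proofs.
\end{rmk}

\end{document}
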